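\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Tp}{\mathcal{T}_+}

\begin{document}

\title{Every Arrow of a Quiver Needs Its Own Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} \noindent
We give a short elementary proof of Solel's theorem that a quiver is
determined by the isometric isomorphism class of its operator algebra.
The vertices are the minimal projections of the algebra, and the number
of arrows between two vertices is the least number of generators needed
in the corresponding corner.\\
\textit{2020 subject classification:} 47L55, 47L75.
\end{abstract}

\maketitle

\section{Introduction}

A countable quiver, or directed graph, is described by an $n\times n$
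matrix $C$ whose entry $C_{ij}\in\mathbb{Z}_+\cup\{\infty\}$ counts the
arrows from the vertex $j$ to the vertex $i$. It gives rise to two
operator algebras, the norm closed \emph{quiver algebra} $\Tp(C)$ of
Muhly and Solel \cite{MS} and its $w^*$-closure $H^{\infty}(C)$.

For one vertex with $d$ loops these are the noncommutative disc algebra
$\mathcal{A}_d$ and the algebra $\mathcal{L}_d$ of \cite{DP}, and
Popescu \cite{Pop} showed that the Banach algebra $\mathcal{A}_d$
determines $d$. Kribs and Power \cite{KP} proved that a general quiver
is determined by its algebra up to unitary equivalence. Solel
\cite[Theorem 3.7]{Sol} reached the same conclusion from an isometric
isomorphism, assumed $w^*$-bicontinuous in the case of $H^{\infty}(C)$.
Independently, Katsoulis and Kribs \cite{KK} obtained it for
bicontinuous isomorphisms that need not be isometric. For row-finite
graphs and completely isometric isomorphisms there is also a proof by
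$C^*$-envelopes and $K$-theory \cite{DEG}.

Both \cite{Sol} and \cite{KK} count the loops by showing that the
characters form a union of balls, and then using the topological
invariance of dimension. The remaining arrows need a second argument,
based on families of triangular $2\times 2$ representations. In
\cite{Sol} these families are again shown to be balls, while in
\cite{KK} one divides by their common kernel and studies the radical of
the quotient. Both papers need further work to pass to $H^{\infty}(C)$.

In this note we prove Solel's theorem (Theorem~\ref{main}) without
determining any characters or representations, and with no dimension
theory, dilations or Fourier series. We show that if a corner of the
algebra contains too few generators, then the adjoints of all the
generators have a common eigenvector which the adjoint algebra does not
have. This one argument covers loops and other arrows, finite and
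infinite multiplicities, and both algebras. It also allows
$n=\infty$. We do not treat the non-isometric isomorphisms of \cite{KK}.

Counting generators by their linear terms is a known idea. The closest
precedent is \cite[Theorem 2.10]{KK}, where it is applied, for
$i\neq j$, to the radical mentioned above. The two dimensional subspace
that we use is a variant of the one in the proof of
\cite[Theorem 2.6]{KK}. Related arguments are due to Kakariadis and
Katsoulis \cite[Section 4]{KaKa} for multivariable $C^*$-dynamical
systems, and to Bell and Zhang \cite{BZ} and Gaddis \cite{Gad} for
finitely generated graded algebras and path algebras. The vertices are
matched as in \cite{Sol}. Our simplification is to count the generators
of the whole algebra, corner by corner, so that we never have to follow
an ideal or a character through the isomorphism.

\section{Preliminaries}

Fix $C$, and write $s(e)$ and $r(e)$ for the source and the range of an
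arrow $e$. A \emph{path} is either a vertex $i$, with $s(i)=r(i)=i$, or
a word $w=e_1\cdots e_k$ of arrows with $s(e_t)=r(e_{t+1})$ for $t<k$,
in which case $r(w)=r(e_1)$ and $s(w)=s(e_k)$. Let $H$ be the Hilbert
space with an orthonormal basis $\{\xi_w\}$ indexed by the paths. As in
\cite{KP}, define partial isometries by
$$ L_v\xi_w=\xi_{vw}, \qquad R_w\xi_v=\xi_{vw}, $$
where $\xi_{vw}$ means $0$ unless $s(v)=r(w)$. Every $R_w$ commutes with
every $L_v$. For a vertex $i$, the operator $P_i=L_i$ is the projection
onto the closed span of the $\xi_w$ with $r(w)=i$. For arrows $e,f$ we
have $L_e=P_{r(e)}L_eP_{s(e)}$ and
\begin{equation}\label{adj}
L_e^*\xi_i=0, \qquad L_e^*\xi_f=\delta_{ef}\,\xi_{s(f)} .
\end{equation}

\begin{definition}
\emph{The algebras $\Tp(C)$ and $H^{\infty}(C)$ are the norm closure and
the $w^*$-closure, in $B(H)$, of the algebra generated by all the $P_i$
and $L_e$.}
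\end{definition}

This is the usual spatial form of the definition in \cite{Sol}, where,
for $n<\infty$, the algebras act on the Fock module $\mathcal{F}(E)$ of
a correspondence $E$ over the diagonal matrices $D_n$. Indeed, the
arrows from $j$ to $i$ label an orthonormal basis of the $(i,j)$
component of $E$, and this identifies
$\mathcal{F}(E)\otimes_{D_n}\mathbb{C}^n$ with $H$. The representation
$S\mapsto S\otimes I$ of $\mathcal{L}(\mathcal{F}(E))$ is faithful and
normal, so it preserves the norm and the $w^*$-topology. It takes the
diagonal matrix units to the $P_i$ and the creation operators of the
arrows to the $L_e$. For $n=\infty$ our convention is that of \cite{KK}.

From now on $\B$ is either of the two algebras, and \emph{dense} refers
to the norm for $\Tp(C)$ and to the $w^*$-topology for $H^{\infty}(C)$.
A closed subspace $M\subseteq H$ is \emph{coinvariant} for an operator
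$S$ if $S^*M\subseteq M$. The operators for which a given $M$ is
coinvariant form a $w^*$-closed algebra. Hence:
\begin{itemize}
\item[($*$)] \emph{A subspace that is coinvariant for the generators of
a dense subalgebra of $\B$ is coinvariant for all of $\B$.}
\end{itemize}

\section{Isomorphisms of Quiver Algebras}

We first find the vertices.

\begin{lemma}\label{vertices}
The minimal nonzero orthogonal projections in $\B$ are exactly the $P_i$.
\end{lemma}

\begin{proof}
Let $Q\in\B$ be an orthogonal projection. By (\ref{adj}) and ($*$), each
line $\mathbb{C}\xi_i$ is coinvariant for $\B$. So
$Q\xi_i=Q^*\xi_i=q_i\xi_i$ with $q_i\in\{0,1\}$. Since $R_w$ commutes
with $\B$, for a path $w$ with $r(w)=i$ we get
$$ Q\xi_w=QR_w\xi_i=R_wQ\xi_i=q_i\xi_w . $$
Thus $Q$ is the sum of those $P_i$ for which $q_i=1$.
\end{proof}

Now we count the arrows. Call $X\subseteq\B$ a \emph{system of
generators} if each element of $X$ lies in some corner $P_k\B P_l$, and
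$X$ together with all the $P_k$ generates a dense subalgebra of $\B$.
The size of any infinite set is recorded as $\infty$.

\begin{proposition}\label{arrows}
For all $i,j$, the number $C_{ij}$ is the least size of
$X\cap P_i\B P_j$ as $X$ runs over the systems of generators of $\B$.
\end{proposition}

\begin{proof}
The system $\{L_e\}$ has exactly $C_{ij}$ elements in $P_i\B P_j$.
Suppose that some system $X$ has only $p<C_{ij}$ elements
$S_1,\ldots,S_p$ there. Take $p+1$ distinct arrows from $j$ to $i$. In
the span of their basis vectors there is a vector
$\eta=\sum_e c_e\xi_e\neq 0$ orthogonal to the $p$ vectors
$S_1\xi_j,\ldots,S_p\xi_j$. Then
\begin{equation}\label{perp}
S\xi_j\perp\eta \qquad\mbox{whenever $S\in X$ or $S$ is one of the $P_k$.}
\end{equation}
For the remaining elements of $X$ this holds because $P_l\xi_j=0$ for
$l\neq j$ and $P_k\eta=0$ for $k\neq i$. For the $P_k$ it holds because
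$\xi_j\perp\eta$.

The plane spanned by $\xi_j$ and $\eta$ is coinvariant for the $P_k$
and, by (\ref{adj}), for the $L_e$. By ($*$) it is coinvariant for $\B$.
So, for $S$ as in (\ref{perp}), the vector $S^*\eta$ lies in this plane
and is orthogonal to $\xi_j$, that is, $S^*\eta\in\mathbb{C}\eta$. By
($*$) again, the line $\mathbb{C}\eta$ is coinvariant for $\B$. But if
$c_e\neq 0$, then $L_e^*\eta=c_e\xi_j\notin\mathbb{C}\eta$, a
contradiction.
\end{proof}

\begin{theorem}[Solel]\label{main}
Let $C$ and $C'$ be square matrices over $\mathbb{Z}_+\cup\{\infty\}$,
of finite or countably infinite sizes $n$ and $m$. Assume that there is
either
\begin{itemize}
\item[(1)] an isometric isomorphism of $\Tp(C)$ onto $\Tp(C')$, or
\item[(2)] an isometric, $w^*$-bicontinuous isomorphism of
$H^{\infty}(C)$ onto $H^{\infty}(C')$.
\end{itemize}
Then $n=m$, and some permutation $\tau$ of the vertices satisfies
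$C'_{ij}=C_{\tau(i)\tau(j)}$ for all $i,j$.
\end{theorem}

\begin{proof}
Let $\Lambda:\B\rightarrow\B'$ be the isomorphism. The nonzero
orthogonal projections are the idempotents of norm one, and $Q_1\leq Q_2$
means $Q_1Q_2=Q_1$. So $\Lambda$ and $\Lambda^{-1}$ preserve minimal
projections. By Lemma~\ref{vertices}, $n=m$ and there is a permutation
$\tau$ with $\Lambda(P_{\tau(i)})=P'_i$ for every $i$. Hence $\Lambda$
maps $P_{\tau(i)}\B P_{\tau(j)}$ onto $P'_i\B'P'_j$. Being a
homeomorphism, it also puts the systems of generators of $\B$ in
bijection with those of $\B'$. Proposition~\ref{arrows} now gives
$C'_{ij}=C_{\tau(i)\tau(j)}$.
\end{proof}

\end{document}
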